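# PURE BRAID COMMUTATORS AND THE COMPLEXITY OF VASSILIEV INVARIANTS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We determine, up to a logarithmic factor and under a standard hypothesis of complexity theory, how the exponent in the running time of a Vassiliev invariant must grow with its order. The $n$th Taylor coefficient at $1$ of the Jones polynomial is #W[1]-hard. Under the Exponential Time Hypothesis it requires time $c^{\Omega(n/\log n)}$ on knots with $c$ crossings. In the other direction, every Vassiliev invariant of order $n$ can be computed in time $c^{n/8+o(n)}$. The best previous exponent was $\lceil n/2\rceil$.

## 0. INTRODUCTION

(0.1) Every Vassiliev invariant can be computed from a knot diagram in polynomial time. For an invariant of order $n$ and a diagram with $c$ crossings, the direct method takes about $c^n$ steps. The best known algorithm, due to D. Bar-Natan, I. Bar-Natan, Halacheva and Scherich [2], takes $c^{\lceil n/2\rceil}$ steps up to logarithmic factors. How large does the exponent have to be? As far as we know, it has been open even whether it must grow with $n$. It does not grow for the coefficients of the Conway polynomial, which all come from one determinant.

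Expand the Jones polynomial as $V_K(1+h)=\sum_n j_n(K)h^n$. Then $j_n$ is an integer-valued invariant of order $\le n$ (Birman and Lin [4]). Our main result is the following.

**Theorem 0.2:** (a) With $n$ as parameter, computing $j_n(K)$ from a diagram of a knot $K$ is #W[1]-hard. If the Exponential Time Hypothesis holds, then there is an $\alpha>0$ such that, for every sufficiently large $n$, no algorithm decides whether $j_n(K)=0$ in time $O(c^{\alpha n/\log n})$.

(b) There is an absolute constant $C$ such that, for $n\ge1$, every Vassiliev invariant of order $\le n$ can be computed in time $O(c^{\,n/8+Cn^{5/6}})$.

(0.3) Time is measured on a random access machine with words of logarithmic length. The constant implied in a running time may depend on $n$ and on the invariant. When $O$ is applied to a function of $n$ alone, the constant is absolute. Invariants may take values in any abelian group, which can always be assumed finitely generated.

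The first assertion of (a) implies that an algorithm for all the $j_n$, running in time $f(n)c^{O(1)}$, would count the $r$-cliques of a graph with $d$ vertices in time $g(r)d^{O(1)}$. See Flum and Grohe [7]. The Exponential Time Hypothesis (ETH) says that for some $\delta>0$, satisfiability of 3-CNF formulas in $N$ variables cannot be decided in time $O(2^{\delta N})$ [10]. Some hypothesis is needed, since a polynomial-time algorithm for #P would compute the whole Jones polynomial in polynomial time.

(0.4) We compare knot invariants with the following counting problem. Let $G$ be a finite graph, with multiple edges allowed but no loops. An *instance* $R$ of size $d$ on $G$ gives, for each edge $e=uu'$, a relation $R_e\subset\{1,\dots,d\}^2$. A *solution* is a map $f:V(G)\to\{1,\dots,d\}$ such that $(f(u),f(u'))\in R_e$ for each edge $e=uu'$. Let $N(R)$ be the number of solutions.

Let $S(m)$ be the infimum of the numbers $a\ge2$ such that $N(R)$ can be computed in time $O(d^a)$ on every graph with at most $m$ edges. Define $J(n)$ and $E(n)$ in the same way, using time $O(c^a)$, for $j_n$ and for all invariants of order $\le n$ respectively.

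**Theorem 0.5:** $J(n)\le E(n)\le S(2n)$, and $S(m)\le 2J(3m)$.

(0.6) In particular $E(n)\le 2J(6n)$, so up to constant factors in the order and in the exponent, no Vassiliev invariant is harder than the Jones coefficients. We do not remove the factor $\log n$ between the two parts of Theorem 0.2. By Theorem 0.5, removing it is equivalent to removing the same factor from Marx's lower bound for constraint problems [14], in its counting form. Note also that part (b) improves on [2] only when $n$ is large.

(0.7) The idea behind the lower bound comes from Stanford [16]. He showed that formal sums of knots may be traded for connected sums, and that deep in the lower central series of a pure braid group, connected sums may be traded for products of braids. We use this exchange to compress. A commutator of $n$ braids is longer than its entries only by a factor depending on $n$, but it expands multilinearly into a very large sum. We arrange for the terms that survive to be the solutions of $R$. The outcome is a single knot with $O(d^2)$ crossings which no invariant of order $\le n$ can tell from the connected sum of $N(R)$ copies of a fixed knot.

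The commutators we use are modelled on trees, as in Ng and Stanford [15] and in Habiro's theory of claspers [9]. We close up cycles by a form of the STU relation, and we evaluate $j_n$ by the $\mathfrak{sl}_2$ weight system. For both of these see Bar-Natan [1].

(0.8) The construction gives more than is stated in Theorem 0.2(a). It is just as hard to decide whether *all* the invariants of order $\le n$ of a knot agree with those of the unknot (Theorem 2.11). Moreover, the lower bounds hold for alternating closed braids (Remark 1.14).

(0.9) Jaeger, Vertigan and Welsh [11] proved that evaluating the Jones polynomial is #P-hard except at finitely many points, one of which is $1$. This does not rule out a time bound $f(n)c^{O(1)}$ for $j_n$. Bounds of that form do hold when the parameter is the treewidth of the diagram; see Burton [5].

Berendsohn, Kozma and Marx [3] studied the related problem of counting patterns of length $n$ in a permutation. They obtained the exponent $n/4+o(n)$, and excluded exponents $o(n/\log n)$ under ETH. Hardness of counting patterns does not by itself make a knot invariant hard, since the Conway coefficients are also linear combinations of pattern counts. Our algorithm takes from [3] the treatment of a pattern as a sparse system of constraints, and from [2] the use of dyadic intervals. It also exploits the planarity of the diagram.

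(0.10) Section 1 builds the knot associated to an instance and identifies its class in the group of knots (Theorem 1.13). Section 2 shows that the Jones polynomial detects this class, and proves Theorem 0.2(a). Section 3 contains the upper bounds, and completes the proofs of Theorems 0.5 and 0.2(b).

## 1. COMMUTATORS THAT COUNT

(1.1) We begin with the facts we need about knots and the lower central series. We then encode instances on trees, and finally instances on arbitrary connected graphs.

**Notation 1.2:** Write $B_k$ for the braid group with generators $\sigma_1,\dots,\sigma_{k-1}$, and $P_k$ for the pure braid group with its standard generators $A_{ij}=A_{ji}$. The closure of $b$ is $\overline b$. Put $t_k=\sigma_{k-1}^{-1}\cdots\sigma_1^{-1}$, so that $\overline{t_k}$ is the unknot. In a group, $[x,y]=xyx^{-1}y^{-1}$, and in a ring, $[x,y]=xy-yx$. In either case we abbreviate
$$[x_n,\dots,x_1]=[x_n,[x_{n-1},\dots,[x_2,x_1]\cdots]],$$
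which means $x_1$ when $n=1$.

Let $\mathrm{LCS}_n(P_k)$ be the lower central series, and let $\mathrm{gr}_nP_k=\mathrm{LCS}_n(P_k)/\mathrm{LCS}_{n+1}(P_k)$. These quotients form a graded Lie ring. The classes $a_{ij}$ of the $A_{ij}$ are a basis of $\mathrm{gr}_1P_k$, and the coordinates of a pure braid in this basis are its linking numbers. If $i,j,i',j'$ are distinct, then $[a_{ij},a_{i'j'}]=0$.

**Theorem 1.3** (Stanford [16], Theorems 0.2, 1.41 and 1.46)**:**

(a) Two knots agree on all Vassiliev invariants of order $<n$, with values in all abelian groups, exactly when they have the forms $\overline b$ and $\overline{pb}$ with $b\in B_k$ and $p\in\mathrm{LCS}_n(P_k)$ for some $k$.

(b) Connected sum makes the resulting equivalence classes into an abelian group $\mathcal K/\mathcal K_n$. Here $\mathcal K_n$ is the set of knots equivalent to the unknot.

(c) The map $p\mapsto\overline{pt_k}$ induces a homomorphism $\phi:\mathrm{gr}_nP_k\to\mathcal K_n/\mathcal K_{n+1}$.

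(1.4) We write these groups additively. Extend closures and knot invariants linearly, and let $I$ be the augmentation ideal of $\mathbb ZP_k$. An invariant of order $\le n$ vanishes on $\overline{xt_k}$ for $x\in I^{n+1}$ ([16], Proposition 2.17). Induction on the identity $[x,y]-1=[x-1,y-1]\,x^{-1}y^{-1}$ gives
$$[x_n,\dots,x_1]-1\equiv[x_n-1,\dots,x_1-1]\pmod{I^{n+1}}.\tag{1.5}$$

Each $A_{ij}$ has the form $g\sigma^2g^{-1}$, with $\sigma$ a generator of $B_k$. So $A_{ij}-1=g\sigma(\sigma-\sigma^{-1})g^{-1}$ is a pure braid with one double point, between strands $i$ and $j$. Thus
$$\overline{(A_{i_1j_1}-1)\cdots(A_{i_nj_n}-1)\,t_k}\tag{1.6}$$
is a knot with $n$ double points. Its chord diagram is obtained by drawing $n$ horizontal chords and joining the strands cyclically. Strands without chord ends have no effect. The chord diagram therefore depends only on the equalities and inequalities among $i_1,j_1,\dots,i_n,j_n$.

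**Notation 1.7:** A *numbered tree* is a tree $T$ with edges $e_1,\dots,e_n$ such that $e_1,\dots,e_i$ form a subtree for every $i$. Given an injection $\iota:V(T)\to\{1,\dots,k\}$ and an edge $e=uu'$, write $a_{\iota(e)}$ for $a_{\iota(u)\iota(u')}$, and set
$$\Lambda(\iota)=[a_{\iota(e_n)},\dots,a_{\iota(e_1)}]\in\mathrm{gr}_nP_k.$$

**Proposition 1.8:** For a fixed numbered tree $T$, the class $\phi(\Lambda(\iota))$ depends only on the linear order which $\iota$ induces on $V(T)$. In particular it does not depend on $k$.

*Proof:* The class is represented by $\overline{pt_k}$, where $p=[A_{\iota(e_n)},\dots,A_{\iota(e_1)}]$. Let $v$ be an invariant of order $\le n$. By (1.5), the difference $v(\overline{pt_k})-v(\overline{t_k})$ is a signed sum of values of $v$ on singular knots of the form (1.6). These values depend only on the chord diagrams, and hence only on the order induced by $\iota$. Now apply Theorem 1.3(a). $\square$

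(1.9) A commutator vanishes in the graded Lie ring when its two entries involve disjoint sets of strands. We use this to force different edges of a tree to agree about the value at a common vertex.

**Proposition 1.10:** Let $R$ be an instance of size $d$ on a numbered tree $T$ with $n$ edges, and let
$$\lambda:V(T)\times\{1,\dots,d\}\to\{1,\dots,k\}$$
be injective. For a solution $f$, put $\lambda_f(u)=\lambda(u,f(u))$. Then one can write down a braid $p\in\mathrm{LCS}_n(P_k)$, with at most $2^{n+1}k^2$ crossings, whose class in $\mathrm{gr}_nP_k$ is $\sum_f\Lambda(\lambda_f)$. The sum is over the solutions of $R$.

*Proof:* In the diagram $(\sigma_1\cdots\sigma_{k-1})^k$ of the full twist, any two strands cross exactly twice, both times positively. Switching one of these two crossings changes their linking number from $1$ to $0$. So for each edge $e=uu'$ there is a pure braid $x_e$, with $k(k-1)$ crossings, whose class is
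$$\sum_{(i,j)\in R_e}a_{\lambda(u,i)\,\lambda(u',j)}.$$
Let $p=[x_{e_n},\dots,x_{e_1}]$. This is a word of length less than $2^{n+1}$ in the $x_e^{\pm1}$.

We find its class by induction, the case $n=1$ being clear. Write $e_n=uu'$, where $u'$ lies on no earlier edge. Let $f$ be a solution on the subtree formed by $e_1,\dots,e_{n-1}$. If $i\ne f(u)$, then neither $\lambda(u,i)$ nor $\lambda(u',j)$ is in the image of $\lambda_f$, and so
$$[a_{\lambda(u,i)\,\lambda(u',j)},\Lambda(\lambda_f)]=0.$$
The pairs $(i,j)\in R_{e_n}$ with $i=f(u)$ correspond to the extensions of $f$ to solutions $f'$ on $T$. For such a pair the bracket is $\Lambda(\lambda_{f'})$. $\square$

(1.11) To handle a graph with cycles we cut it open, and must then require that the two sides of each cut receive the same value. We place the strands so that the two sides come in the order of their values, and subtract the two ways of breaking a tie. By Proposition 1.8, only ties will survive.

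**Notation 1.12:** Let $G$ be a connected graph with $m\ge1$ edges, and let $n\ge3m$. We make the following choices.

First, subdivide each edge of $G$ into at least three edges, to get a graph $G'$ with exactly $n$ edges. Second, choose a spanning tree of $G$, and choose one subdivision vertex on each edge of $G$ outside that tree. Call the set of chosen vertices $Z$. Splitting each $z\in Z$ into two leaves $z',z''$ turns $G'$ into a tree $T$ with $n$ edges, which we number as in Notation 1.7. Third, choose a linear order $\prec$ on $V(G')$.

Now let $R$ be an instance of size $d$ on $G$. Put $R_e$ on one of the edges into which $e$ is divided, and put the relation of equality on the others. This gives an instance on $G'$ with $N(R)$ solutions, and also an instance on $T$.

Take $k=3d\,|V(G')|$, and label the strands in lexicographic order by
$$V(G')\times\{1,\dots,d\}\times\{-1,0,1\}.$$
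For $\epsilon\in\{\pm1\}^Z$ define
$$\lambda^\epsilon(u,i)=(u,i,0)\quad(u\in V(G')\setminus Z),\qquad\lambda^\epsilon(z',i)=(z,i,0),\qquad\lambda^\epsilon(z'',i)=(z,i,\epsilon_z).$$
Let $p_\epsilon$ be the braid which Proposition 1.10 gives for $\lambda^\epsilon$. Put $\operatorname{sgn}\epsilon=\prod_z\epsilon_z$, and set
$$p(R)=\prod_\epsilon p_\epsilon^{\operatorname{sgn}\epsilon},\qquad K(R)=\overline{p(R)\,t_k},$$
the product being taken in any fixed order. Finally, let $K_G$ be the knot obtained from the instance with $d=1$ and all relations nonempty.

**Theorem 1.13:** The knots $K(R)$ and $K_G$ lie in $\mathcal K_n$, and
$$K(R)=N(R)\cdot K_G\quad\text{in }\mathcal K_n/\mathcal K_{n+1}.$$
A diagram of $K(R)$ with at most $9(n+1)^24^{n+1}d^2$ crossings can be written down in time $O(d^2)$.

*Proof:* The size and time bounds follow from Proposition 1.10, since $|Z|\le n$ and $k\le3(n+1)d$. The braid $p(R)$ lies in $\mathrm{LCS}_n(P_k)$. By Theorem 1.3(c) and Proposition 1.10,
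$$K(R)=\sum_f\ \sum_\epsilon(\operatorname{sgn}\epsilon)\,\phi(\Lambda(\lambda^\epsilon_f)),$$
where $f$ runs over the solutions on $T$.

Suppose that $f(z')\ne f(z'')$ for some $z\in Z$. Then the order induced on $V(T)$ by $\lambda^\epsilon_f$ is unchanged when the sign of $\epsilon_z$ is reversed. By Proposition 1.8, the inner sum is zero.

The remaining $f$ are the $N(R)$ solutions on $G'$. For these, the induced order is obtained from $\prec$ by replacing each $z$ with $z',z''$ if $\epsilon_z=1$, and with $z'',z'$ if $\epsilon_z=-1$. This order does not depend on $f$ or on $R$. By Proposition 1.8 again, the inner sum is the same as for the instance which defines $K_G$. That instance has exactly one solution, so the inner sum is $K_G$. $\square$

**Remark 1.14:** The diagram may be made alternating, at the cost of a factor depending only on $n$. By Proposition 3.22 of [16], each of $\sigma_1^{-1}$ and $\sigma_2$ is congruent modulo $\mathrm{LCS}_{n+1}(P_3)$ to a word in $\sigma_1$ and $\sigma_2^{-1}$. Stabilize if necessary so that $k$ is odd. Then replace every letter $\sigma_{2i-1}^{-1}$ or $\sigma_{2i}$ by the appropriate shift of one of these two words. The new closed braid is alternating, and it has the same class in $\mathcal K/\mathcal K_{n+1}$.

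## 2. THE JONES POLYNOMIAL

(2.1) Theorem 1.13 is useful only if $K_G$ can be detected. We will show that $j_n(K_G)\neq0$ for a suitable order $\prec$. The Jones polynomial is multiplicative under connected sum, and $j_1,\dots,j_{n-1}$ vanish on $\mathcal K_n$. Hence $j_n$ is a homomorphism $\mathcal K_n/\mathcal K_{n+1}\to\mathbb Z$.

**Notation 2.2:** Let $\tau_{ij}$ be the operator on $(\mathbb C^2)^{\otimes k}$ which exchanges the $i$th and $j$th factors. Let $\rho$ be the representation of $B_k$ given by $\rho(\sigma_i)=\tau_{i,i+1}$. For $2\times2$ matrices $M_i$ we have
$$\operatorname{tr}\big((M_1\otimes\cdots\otimes M_k)\rho(t_k)\big)=\operatorname{tr}(M_1\cdots M_k).$$
Give $\mathfrak g=\mathfrak{sl}_2(\mathbb C)$ the form $\langle x,y\rangle=\operatorname{tr}(xy)$, and let $b_1,b_2,b_3$ be an orthonormal basis. The exchange operator on $\mathbb C^2\otimes\mathbb C^2$ is then $\frac12+\sum_i b_i\otimes b_i$.

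**Proposition 2.3:** The value of $j_n$ on the singular knot (1.6) is
$$\tfrac12\operatorname{tr}\big((2-\tau_{i_1j_1})\cdots(2-\tau_{i_nj_n})\rho(t_k)\big).$$

*Proof:* With $q=1+h$, the skein relation of the Jones polynomial can be written
$$V_+-V_-=(1-q^{-1})V_++(q-1)V_-+(q^{1/2}-q^{-1/2})V_0.$$
All three coefficients are congruent to $h$ modulo $h^2$. So the coefficient of $h^n$ is found by replacing each $\sigma-\sigma^{-1}$ with $\sigma+\sigma^{-1}+1$ and evaluating at $q=1$.

Suppose that the permutation of $b\in B_k$ has $\mu$ cycles, so that its sign is $\operatorname{sgn}b=(-1)^{k-\mu}$. Then
$$V_{\overline b}(1)=(-2)^{\mu-1}=\tfrac12(-1)^{k-1}(\operatorname{sgn}b)\operatorname{tr}\rho(b).$$
Our replacement turns $A_{ij}-1$ into $g(\sigma^2+1+\sigma)g^{-1}$, whose image under $\operatorname{sgn}\cdot\rho$ is $2-\tau_{ij}$. Since $\operatorname{sgn}t_k=(-1)^{k-1}$, the formula follows. $\square$

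**Notation 2.4:** Keep Notation 1.12. A *coloring* is a map $\gamma$ from the edges of $T$, which are also the edges of $G'$, to $\{1,2,3\}$. Let $u$ be a vertex of $T$, and let $f_1,\dots,f_r$ be the edges at $u$ in increasing order. Put
$$M_u(\gamma)=[b_{\gamma(f_r)},\dots,b_{\gamma(f_1)}]\in\mathfrak g.$$
For $z\in Z$ put $M_z(\gamma)=[M_{z'}(\gamma),M_{z''}(\gamma)]$. Define
$$X=\sum_\gamma\ \bigotimes_{u\in V(G')}M_u(\gamma)\ \in\ \mathfrak g^{\otimes V(G')}.$$
This tensor does not depend on $\prec$. It is invariant under conjugation by $SL_2(\mathbb C)$, because the bracket and the tensor $\sum_ib_i\otimes b_i$ are invariant. Let $\operatorname{tr}_\prec$ be the linear form on $\mathfrak g^{\otimes V(G')}$ which multiplies the factors in the order $\prec$ and takes the trace.

**Proposition 2.5:** $j_n(K_G)=\frac12(-1)^n\operatorname{tr}_\prec(X)$.

*Proof:* Let $\iota:V(T)\to\{1,\dots,k\}$ be injective. By (1.5) and Proposition 2.3,
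$$j_n(\phi(\Lambda(\iota)))=\tfrac12\operatorname{tr}(\Theta\rho(t_k)),\qquad\text{where }\Theta=[2-\tau_{\iota(e_n)},\dots,2-\tau_{\iota(e_1)}].$$
As $n\ge2$, scalars may be dropped from the entries of this bracket. Each entry then becomes $-\sum_ib_i\otimes b_i$, acting on the two factors at the ends of an edge.

Each edge after the first joins an old vertex to a new one. Bracketing with $b_i\otimes b_i$ applies $\operatorname{ad}b_i$ in the old factor and puts $b_i$ in the new factor. By induction,
$$\Theta=(-1)^n\sum_\gamma\bigotimes_{u\in V(T)}M_u(\gamma),$$
with $M_u(\gamma)$ in position $\iota(u)$ and identity matrices elsewhere. Thus $j_n(\phi(\Lambda(\iota)))$ is $\frac12(-1)^n$ times the sum over $\gamma$ of the trace of the product of the $M_u(\gamma)$, taken in the order induced by $\iota$.

Now use the expression for $K_G$ in the proof of Theorem 1.13. The signed sum over $\epsilon_z$ puts $M_{z'}M_{z''}-M_{z''}M_{z'}=M_z$ in the place of $z$. $\square$

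**Proposition 2.6:** $X\ne0$.

*Proof:* We first choose a nonzero nilpotent $y_e\in\mathfrak g$ for each edge $e$ of $G$. For a vertex $u$ of $G$, let $Y_u$ be the bracket defining $M_u$, with each entry replaced by the $y_e$ of the corresponding edge of $G$. We want every $Y_u$ to be nonzero.

The nilpotent matrices
$$\begin{pmatrix}\xi\eta&-\xi^2\\ \eta^2&-\xi\eta\end{pmatrix}$$
span $\mathfrak g$. An iterated bracket is a nonzero multilinear map on $\mathfrak g$, and the edges at $u$ are distinct because $G$ has no loops. So each $Y_u$ is a nonzero polynomial function of the parameters $\xi_e,\eta_e$. A generic choice makes all the $y_e$ and all the $Y_u$ nonzero.

Now let $e$ be an edge of $G$ with $r\ge2$ subdivision vertices. Pair the factors of $X$ at these vertices, in order along $e$, with elements $x_1,\dots,x_r$ of $\mathfrak g$, and sum over the colors along $e$. Since $\langle x,[b,b']\rangle=\langle[x,b],b'\rangle$, the tensor which is left at the two ends of $e$ is
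$$\pm\sum_ib_i\otimes(\operatorname{ad}x_r\cdots\operatorname{ad}x_1)(b_i).$$
Take $x_1=x_2=y_e$, and choose the other $x_j$ so that $[x_j,y_e]=2y_e$. We have $(\operatorname{ad}y_e)^2b=-2\langle y_e,b\rangle y_e$, so this tensor is a nonzero multiple of $y_e\otimes y_e$.

Doing this on every edge contracts $X$ to a nonzero multiple of $\bigotimes_{u\in V(G)}Y_u$, which is not zero. $\square$

**Proposition 2.7:** The order $\prec$ can be chosen so that $j_n(K_G)\ne0$.

*Proof:* Since $X$ is invariant and nonzero, complete reducibility provides an invariant linear form which does not vanish on $X$. The group $SL_2(\mathbb C)$ acts on $\mathfrak g$ through $SO_3(\mathbb C)$. By the first fundamental theorem for this group (Weyl [18]), the invariant multilinear forms are spanned by products of factors $\langle x,y\rangle$ and $\langle x,[y,z]\rangle$ in which each variable occurs once.

Traceless $2\times2$ matrices satisfy
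$$\langle x,y\rangle1=xy+yx,\qquad\langle x,[y,z]\rangle1=x[y,z]+[y,z]x.$$
Multiplying such identities together and taking the trace shows that every invariant multilinear form is a linear combination of the forms $\operatorname{tr}_\prec$. Hence $\operatorname{tr}_\prec(X)\ne0$ for some order $\prec$, and Proposition 2.5 applies. $\square$

**Proposition 2.8:** Let $a\ge1$, and let $G$ be any graph with at most $n/3$ edges. If $j_n$ can be computed in time $O(c^a)$, then $N(R)$ can be computed on $G$ in time $O(d^{2a})$. If either of the conditions $j_n(K)=0$ and $K\in\mathcal K_{n+1}$ can be decided in time $O(c^a)$, then $N(R)=0$ can be decided on $G$ in time $O(d^{2a})$.

*Proof:* The number of solutions is multiplicative over the components of $G$, and an isolated vertex contributes a factor $d$. So we may assume that $G$ is connected and has an edge. Choose $\prec$ by Proposition 2.7. By Theorem 1.13, the knot $K(R)$ has $O(d^2)$ crossings, and
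$$N(R)=j_n(K(R))/j_n(K_G).$$
The same theorem shows that the conditions $N(R)=0$, $K(R)\in\mathcal K_{n+1}$ and $j_n(K(R))=0$ are equivalent. $\square$

(2.9) We need one result from complexity theory. It is due to Marx [14]. For the version with a fixed number of edges, and for shorter proofs, see [12] and [6].

**Theorem 2.10:** Assume ETH. Then there is a $\beta>0$ with the following property. For every sufficiently large $m$ there is a graph with at most $m$ edges on which no algorithm decides whether $N(R)=0$ in time $O(d^{\beta m/\log m})$.

**Theorem 2.11:** Theorem 0.2(a) holds. Its lower bound under ETH holds also for deciding whether a knot lies in $\mathcal K_{n+1}$, even for knots which are known to lie in $\mathcal K_n$.

*Proof:* Counting the $r$-cliques of a graph is #W[1]-complete with parameter $r$ [7]. Given $r\ge2$ and a graph $\Gamma$ on $\{1,\dots,d\}$, let $G$ be the complete graph on $r$ vertices, and let every $R_e$ be the adjacency relation of $\Gamma$. Then $N(R)$ is $r!$ times the number of $r$-cliques.

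Take $n=3\binom r2$. An order $\prec$ as in Proposition 2.7, together with the number $j_n(K_G)$, can be found by trying all orders. This takes a time depending only on $r$. The number of cliques is then obtained from the single value $j_n(K(R))$, and $K(R)$ is constructed in time $g(r)d^2$ for a computable function $g$. This proves #W[1]-hardness.

For the lower bounds under ETH, put $m=\lfloor n/3\rfloor$, $\alpha=\beta/7$ and $a=\alpha n/\log n$. For large $n$ we have $a\ge1$ and $2a\le\beta m/\log m$. By Proposition 2.8, an algorithm running in time $O(c^a)$ for either decision problem would contradict Theorem 2.10. All the knots used lie in $\mathcal K_n$. $\square$

## 3. UPPER BOUNDS

(3.1) We now turn to algorithms. These rest on the description of Vassiliev invariants by Gauss diagrams.

**Notation 3.2:** A *Gauss diagram* is a linearly ordered finite set of endpoints, paired off by signed arrows. A based knot diagram with $c$ crossings has a Gauss diagram $D$. Its endpoints are the $2c$ passages of the knot through the crossings, and its arrows point from overpasses to underpasses. A *copy* of a Gauss diagram $\Delta$ in $D$ is an order-preserving injection of endpoints which takes arrows to arrows, respecting directions and signs. Let $\langle\Delta,D\rangle$ be the number of copies.

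**Theorem 3.3** (Goussarov; [8], Theorem 3.A)**:** Let $v$ be a knot invariant of order $\le n$ with values in an abelian group. Then there are elements $\omega(\Delta)$ of that group, indexed by the Gauss diagrams with at most $n$ arrows, such that $v(K)=\sum_\Delta\langle\Delta,D\rangle\,\omega(\Delta)$ whenever $D$ comes from a based diagram of $K$.

**Proposition 3.4:** Theorem 0.5 holds.

*Proof:* Clearly $J(n)\le E(n)$, and Proposition 2.8 gives $S(m)\le2J(3m)$.

For the remaining inequality, let $\Delta$ have at most $n$ arrows. Diagrams with at most one arrow are counted in linear time, so suppose that there are at least two. Form a graph whose vertices are the arrows of $\Delta$, with an edge for each pair of consecutive endpoints belonging to different arrows. This graph is connected and has fewer than $2n$ edges.

Take the crossings of $D$ as the values. On each edge, require that the two crossings have the correct signs and directions, and that the two relevant passages come in the correct strict order. This instance can be written down in time $O(c^2)$, and its solutions are the copies of $\Delta$. By Theorem 3.3, $E(n)\le S(2n)$. $\square$

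(3.5) The exponent $n/8$ comes from two savings. Planarity lets us record the position of an endpoint by one of about $\sqrt c$ arcs. The resulting sum over arcs can then be organized so that the information stored at any time is that of about $n/4$ arc numbers. We treat the second saving first.

**Notation 3.6:** Fix $n\ge1$, and put $s=\lceil n^{1/6}\rceil$. Let $r\le2n$. A partition of the indices $1,\dots,r$ into *pieces* $Q$ is *thin* if
$$|Q|\le s+1\ \text{ for every }Q,\qquad\text{and}\qquad\sum_Q(|Q|-1)\le n.$$

Suppose also that we are given $L\ge1$ and numbers $\ell_1,\dots,\ell_{r-1}\in\{0,\dots,L-1\}$. For $1\le\ell\le L$, cut the sequence $1,\dots,r$ between $i$ and $i+1$ whenever $\ell_i<\ell$. The resulting intervals are the *blocks* of level $\ell$. Blocks of different levels are regarded as distinct.

A block *straddles* a set $A$ of indices if it meets both $A$ and its complement. Let $\partial(A)$ be the number of blocks which straddle $A$. Each index lies in $L$ blocks, so adding or removing one index changes $\partial(A)$ by at most $L$.

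**Lemma 3.7:** The pieces of a thin partition can be grouped into *clusters* $C_1,C_2,\dots$, each containing at most $4s^3$ indices, so that for every $i$,
$$\partial(C_1\cup\dots\cup C_i)\le L\big(n/4+O(n^{5/6})\big).$$

*Proof:* Form a graph $\Gamma$ whose vertices are the pieces. For each $i<r$, join the pieces containing $i$ and $i+1$ by an edge of weight $\ell_i$, omitting loops. This graph is connected, and its degrees are at most $2s+2$. Let $\Gamma_\ell$ be the spanning subgraph formed by the edges of weight $\ge\ell$. Choose a spanning tree $U$ of $\Gamma$ greedily, taking edges in order of decreasing weight. Then $U\cap\Gamma_\ell$ has the same components as $\Gamma_\ell$ for every $\ell$.

Root $U$. As long as at least $s$ vertices remain, find a vertex whose remaining subtree has at least $s$ vertices while those of its children have fewer, and detach that subtree. It has at most $1+(2s+2)(s-1)<2s^2$ vertices. The detached subtrees, and whatever is left at the end, are the clusters. Each contains at most $4s^3$ indices. The number $q$ of deleted edges is at most $2n/s$.

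For a block $B$, let $\nu(B)$ be the number of clusters which meet it. We claim that at each level $\ell$,
$$\sum_{B:\ \nu(B)\ge2}\nu(B)\le n+2q.\tag{3.8}$$
Each block of level $\ell$ lies within one component of $\Gamma_\ell$. A component with no deleted edge lies in one cluster, and contributes nothing.

Consider a component with pieces $Q_1,\dots,Q_g$ and with $q'\ge1$ deleted edges. It has $g-1-q'$ surviving edges of $U$. Each of these gives a pair $i,i+1$ lying in the same block and the same cluster. So the contribution of the component is at most
$$\sum_j|Q_j|-(g-1-q')\le\sum_j(|Q_j|-1)+2q'.$$
Summing over the components proves (3.8).

It remains to order the clusters. Give them independent uniform random labels in $\{1,\dots,s\}$. Let $A_j$ be the union of the clusters with label $\le j$, and put
$$X_j=\partial(A_j)/L\quad(0\le j<s),\qquad Y_j=|A_j\setminus A_{j-1}|\quad(1\le j\le s).$$
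A block with $\nu=1$ never straddles $A_j$. With $\theta=j/s$, a block with $\nu\ge2$ does so with probability
$$1-\theta^\nu-(1-\theta)^\nu\le1-2^{1-\nu}\le\nu/4.$$
By (3.8), the mean of $X_j$ is at most $n/4+n/s$. The mean of $Y_j$ is at most $2n/s$.

Changing the label of a cluster $C$ changes each of these $2s$ variables by at most $|C|$. By the Efron–Stein inequality [17], each has variance at most $\frac12\sum_C|C|^2\le4s^3n$. By Chebyshev's inequality, each exceeds its mean by $3s^2\sqrt n$ or more with probability at most $4/(9s)$. So there is a labelling for which none of them does.

Order the clusters by these labels, breaking ties arbitrarily. Every initial union $A$ lies between $A_{j-1}$ and $A_j$ for some $j$, and so
$$\partial(A)/L\le X_{j-1}+Y_j\le n/4+3n/s+6s^2\sqrt n=n/4+O(n^{5/6}).\qquad\square$$

**Proposition 3.9:** Suppose that we are given a thin partition, an integer $w\ge2$, and for each piece $Q$ a table of a function $F_Q:\{0,\dots,w-1\}^Q\to\mathbb Z$. Then
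$$\sum_{0\le z_1<\dots<z_r<w}\ \prod_QF_Q\big((z_i)_{i\in Q}\big)\tag{3.10}$$
can be computed with $O(w^{n/4+O(n^{5/6})})$ operations.

*Proof:* Let $L=\lceil\log_2w\rceil$, and extend the tables by zero to arguments less than $2^L$. Write each $z_i$ with $L$ binary digits, most significant first. Then $z_i<z_{i+1}$ exactly when there is an $\ell_i\in\{0,\dots,L-1\}$ such that the first $\ell_i$ digits agree, and the next digit is $0$ in $z_i$ and $1$ in $z_{i+1}$. This $\ell_i$ is unique. There are $L^{r-1}=O(w)$ sequences $(\ell_i)$, and we treat each one separately.

The conditions that a digit be $0$ or $1$ involve only one $z_i$ each, so they can be absorbed into the $F_Q$. The remaining conditions say that the $\ell$th digit is constant on each block of level $\ell$. We therefore have to sum $\prod_QF_Q$ over all assignments of one bit to each block. Find clusters as in Lemma 3.7 by exhaustive search. The number of possibilities depends only on $n$.

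For an initial union $A$ of clusters, let $\Phi_A$ be the sum of $\prod_{Q\subset A}F_Q$ over the bits of the blocks contained in $A$. It is a function of the bits of the blocks which straddle $A$. We have $\Phi_\emptyset=1$, and $\Phi_{\{1,\dots,r\}}$ is the sum we want.

Let $C$ be the cluster which follows $A$. Run through all values of the bits of the blocks which straddle $A$ or meet $C$. For each of them, add $\Phi_A\prod_{Q\subset C}F_Q$ to the appropriate entry of a table for $\Phi_{A\cup C}$. At most
$$\partial(A)+4s^3L\le L\big(n/4+O(n^{5/6})\big)$$
bits are involved. Since $2^L<2w$, the bound follows. $\square$

**Proposition 3.11:** Given a based knot diagram with $c$ crossings, one can construct in time $O(c^2)$ a binary tree of sets of crossings, called *regions*, with the following properties. The root is the set of all crossings, the leaves are the single crossings, and each region other than a leaf is the disjoint union of its two children. The depth is $O(\log c)$. The passages through the crossings of any one region form $O(\sqrt c)$ intervals in the sequence of all $2c$ passages.

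*Proof:* Lipton and Tarjan [13] showed that the vertices of a planar graph with $g$ vertices can be divided, in linear time, into three sets. The first two have at most $2g/3$ elements each and have no edge between them. The third has at most $2\sqrt{2g}$ elements.

Apply this to the subgraph of the knot projection induced by a region with $g$ crossings, and add the third set to the smaller of the first two. If $g<128$, divide the region as evenly as possible instead. In both cases the children have at most $3g/4$ crossings each. Since degrees are at most $4$, they are joined by $O(\sqrt g)$ edges. Repeating this gives a tree of depth $O(\log c)$.

An edge leaving a region was cut when one of its ancestors was divided. So the number of such edges is $\sum_iO\big(\sqrt{(3/4)^ic}\big)=O(\sqrt c)$. Each maximal interval of passages through the region, except possibly the last, is followed by such an edge. $\square$

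**Theorem 3.12:** Let $\Delta$ be a Gauss diagram with at most $n$ arrows. Given a based knot diagram with $c$ crossings and Gauss diagram $D$, one can compute $\langle\Delta,D\rangle$ in time $O(c^{n/8+O(n^{5/6})})$. Hence Theorem 0.2(b) holds.

*Proof:* If $\Delta$ has at most $s$ arrows, enumerate its copies directly. Otherwise construct the regions of Proposition 3.11. We will sort the copies of $\Delta$ into types, and count each type by Proposition 3.9.

Given a copy, call a region *heavy* if it contains more than $s$ crossings of the copy. The root is heavy and the leaves are not. The minimal heavy regions are disjoint, so there are at most $n/s$ of them. They determine the family $\mathcal H$ of all heavy regions, and so there are at most $(2c)^{n/s}$ candidates for $\mathcal H$.

The maximal regions not in $\mathcal H$ divide the crossings into $O(\log c)$ *parts*. Call a maximal interval of passages belonging to one part an *arc*. There are $w=O(\sqrt c\log c)$ arcs, which we number $0,\dots,w-1$ along the knot.

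The *type* of a copy consists of the following data:

1. the family $\mathcal H$;
2. for each arrow of $\Delta$, the part containing its image;
3. for each two consecutive endpoints of $\Delta$, whether their images lie on the same arc.

There are $O(c^{n/s}\log^nc)$ candidate types. We discard a candidate unless each part receives at most $s$ arrows, each member of $\mathcal H$ receives more than $s$, and endpoints which share an arc are assigned to the same part. Every region either belongs to $\mathcal H$ or is contained in a part. So for a candidate which is kept, any copy that conforms to items 2 and 3 has $\mathcal H$ as its family of heavy regions.

Fix such a type. Item 3 divides the endpoints of $\Delta$ into consecutive groups, indexed by $1,\dots,r$, where $r\le2n$. Form the graph whose vertices are these indices and whose edges are the arrows of $\Delta$. Let the pieces $Q$ be the vertex sets of its components, and let $\Delta_Q$ be the subdiagram formed by the arrows of a component. All the arrows of $\Delta_Q$ are assigned to one part, so there are at most $s$ of them. A connected graph with $j$ edges has at most $j+1$ vertices. It follows that the partition into pieces is thin.

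Let $F_Q((z_i)_{i\in Q})$ be the number of copies of $\Delta_Q$ which lie in the assigned part and send the $i$th group into the arc $z_i$ for each $i\in Q$. These tables can be filled by direct enumeration in time $O(c^s+w^{s+1})$.

A copy of $\Delta$ of the given type determines arcs $z_1<\dots<z_r$ and a copy of each $\Delta_Q$ on those arcs. Conversely, take any $z_1<\dots<z_r$ and any copies counted by the corresponding values of the $F_Q$. They use different arcs, and hence different crossings. The order within each group is correct because the group belongs to a single $\Delta_Q$. The order between groups is correct because the $z_i$ increase. So together they form a copy of $\Delta$ of the given type.

The number of copies of this type is therefore the sum (3.10). All integers which occur in computing it are bounded by a power of $c$ depending on $n$. By Proposition 3.9, the total time is
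$$O\Big(c^{n/s}\log^nc\,\big(c^s+w^{s+1}+w^{n/4+O(n^{5/6})}\big)\Big)=O\big(c^{\,n/8+O(n^{5/6})}\big).$$
Theorem 0.2(b) now follows from Theorem 3.3. $\square$

## REFERENCES

[1] D. Bar-Natan, *On the Vassiliev knot invariants*, Topology **34** (1995), 423–472

[2] D. Bar-Natan, I. Bar-Natan, I. Halacheva and N. Scherich, *Computing finite type invariants efficiently*, arXiv:2408.15942 (2024)

[3] B. A. Berendsohn, L. Kozma and D. Marx, *Finding and counting permutations via CSPs*, Algorithmica **83** (2021), 2552–2577

[4] J. S. Birman and X.-S. Lin, *Knot polynomials and Vassiliev's invariants*, Inventiones Mathematicae **111** (1993), 225–270

[5] B. A. Burton, *The HOMFLY-PT polynomial is fixed-parameter tractable*, Symposium on Computational Geometry (SoCG), 2018

[6] R. Curticapean, S. Döring, D. Neuen and J. Wang, *Can you link up with treewidth?*, Symposium on Theoretical Aspects of Computer Science (STACS), 2025

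[7] J. Flum and M. Grohe, *The parameterized complexity of counting problems*, SIAM Journal on Computing **33** (2004), 892–922

[8] M. Goussarov, M. Polyak and O. Viro, *Finite-type invariants of classical and virtual knots*, Topology **39** (2000), 1045–1068

[9] K. Habiro, *Claspers and finite type invariants of links*, Geometry and Topology **4** (2000), 1–83

[10] R. Impagliazzo and R. Paturi, *On the complexity of $k$-SAT*, Journal of Computer and System Sciences **62** (2001), 367–375

[11] F. Jaeger, D. L. Vertigan and D. J. A. Welsh, *On the computational complexity of the Jones and Tutte polynomials*, Mathematical Proceedings of the Cambridge Philosophical Society **108** (1990), 35–53

[12] Karthik C. S., D. Marx, M. Pilipczuk and U. Souza, *Conditional lower bounds for sparse parameterized 2-CSP: a streamlined proof*, Symposium on Simplicity in Algorithms (SOSA), 2024

[13] R. J. Lipton and R. E. Tarjan, *A separator theorem for planar graphs*, SIAM Journal on Applied Mathematics **36** (1979), 177–189

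[14] D. Marx, *Can you beat treewidth?*, Theory of Computing **6** (2010), 85–112

[15] K. Y. Ng and T. Stanford, *On Gusarov's groups of knots*, Mathematical Proceedings of the Cambridge Philosophical Society **126** (1999), 63–76

[16] T. B. Stanford, *Vassiliev invariants and knots modulo pure braid subgroups*, arXiv:math/9805092 (1998)

[17] J. M. Steele, *An Efron–Stein inequality for nonsymmetric statistics*, Annals of Statistics **14** (1986), 753–758

[18] H. Weyl, "The Classical Groups", Princeton University Press, 1939
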